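\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Short proofs for monochromatic infinite sets in Minkowski planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Geh\'er, Sagdeev and T\'oth showed that, for $1<p<\infty$ and any infinite $\M\subset\R^2$, the $\ell_p$-plane can be two-coloured with no monochromatic isometric copy of $\M$. We give a short self-contained proof. Its only geometric ingredient is that two circles have finitely many common points, so it applies to every strictly convex norm in the plane. We also shorten the proof of their complementary theorem on polygonal norms.
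\end{abstract}

\section{Introduction}

Nelson's problem asks how many colours are needed to colour the Euclidean plane without a monochromatic pair of points at distance one. It is one of the origins of geometric Ramsey theory, where the pair may be replaced by any configuration and the Euclidean norm by any norm. This note is about infinite configurations.

Let $N$ be a norm on $\R^n$, written $\|\cdot\|$. A \emph{copy} of $\M\subset\R^n$ is the image of a map $f\colon\M\to\R^n$ with $\|f(x)-f(y)\|=\|x-y\|$ for all $x,y\in\M$. We write $\chi(\R^n,N,\M)$ for the least number of colours in a colouring of $\R^n$ without a monochromatic copy of $\M$. A norm in the plane is \emph{polygonal} if its unit disc is a polygon, and \emph{strictly convex} if its unit circle contains no segment. Strict convexity is equivalent to the triangle inequality being strict for all non-collinear triples, and it holds for $\ell_p$ when $1<p<\infty$.

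Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite[Theorem~19]{EGMRSS} proved that $\chi(\R^n,\ell_2,\M)=2$ whenever $\M$ is infinite. The main result of Frankl, Geh\'er, Sagdeev and T\'oth~\cite[Theorem~1]{FGST} is the same equality for $n=2$ and all $\ell_p$ with $1<p<\infty$. They left general strictly convex norms open. Our proof covers these in the plane at no extra cost.

\begin{Theorem}\label{th_convex}
Let $N$ be a strictly convex norm in the plane, for instance $\ell_p$ with $1<p<\infty$. Then $\chi(\R^2,N,\M)=2$ for every infinite $\M\subset\R^2$.
\end{Theorem}

The proof in~\cite{FGST} treats unbounded sets separately. For bounded sets, it passes to a subset with distinct distances, using a theorem of Polyanskii~\cite{Pol}, and then to a subset that is collinear or in general position. Garibaldi's bound~\cite{Gar} on intersections of $\ell_p$-bisectors then shows that a copy is almost determined by a bounded number of its points, which makes a theorem of Erd\H os and Hajnal~\cite{EH} applicable.

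We use none of these reductions or theorems, because there is no need to determine the copy. Once two of its points are placed, each further point has finitely many possible positions, and \emph{we give all of these positions the same colour}. This handles countable parts of the plane. The whole plane follows by the closure method of Miller~\cite{Mil}, also used in~\cite{EH}, which takes two paragraphs here.

Polygonal norms behave differently. Consider the set $\G(q)=\{0,\,1,\,1+q,\,1+q+q^2,\dots\}$ with the metric of the real line. Frankl, Kupavskii and Sagdeev~\cite{FKS} showed that $\chi(\R^n,\ell_\infty,\G(q))=n+1$ if $q$ is small enough in terms of $n$. The second result of~\cite{FGST}, which we also reprove, is the following.

\begin{Theorem}[{\cite[Theorem~2]{FGST}}]\label{th_polygon}
Let $N$ be a polygonal norm in the plane, and let $\lambda$ be the least $N$-length of a side of its unit disc. If $0<q<\lambda/(1+\lambda)$, then $\chi(\R^2,N,\G(q))\ge3$.
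\end{Theorem}

\noindent\textbf{Paper outline.} Section~\ref{sec2} proves Theorem~\ref{th_convex} and Section~\ref{sec3} proves Theorem~\ref{th_polygon}. The two are independent. Section~\ref{sec4} comments on the scope of the arguments.

\section{Strictly convex norms -- Proof of Theorem~\ref{th_convex}}\label{sec2}

We prove the following stronger statement, which also contains~\cite[Theorem~3]{FGST}.

\begin{Theorem}\label{th_strong}
Let $N$ be a strictly convex norm in the plane and let $\M\subset\R^2$ be infinite. There is a colouring $\R^2\to\N$ in which every copy of $\M$ has infinitely many points of every colour.
\end{Theorem}

Merging the odd colours into red and the even colours into blue gives $\chi(\R^2,N,\M)\le2$. One colour is not enough, since $\M$ is a copy of itself, so Theorem~\ref{th_convex} follows.

\subsection{Notation and preliminaries}

A \emph{circle} with centre $a$ is a set $\{z:\|z-a\|=r\}$, where $r\ge0$. The next lemma is classical, even with the bound two; see the survey~\cite[Section~3.2]{MSW}. We include a proof, based on the standard quadrilateral inequality~\cite[Proposition~7]{MSW}.

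\begin{Lemma}\label{lem_circles}
In a strictly convex plane, two circles with distinct centres have at most four common points.
\end{Lemma}

\begin{proof}
Let $a$ and $b$ be the centres. By strict convexity, the line $ab$ meets a circle in at most two points. So it suffices to rule out two common points $z\ne w$ lying strictly on the same side of this line.

Suppose that one of them, say $w$, lies in the triangle $abz$. The convex function $g(x)=\|x-a\|+\|x-b\|$ satisfies $g(a)=g(b)<g(z)$ by the strict triangle inequality. As $w$ is a convex combination of $a,b,z$ other than $z$, we get $g(w)<g(z)$. But $g$ is constant on the common points of the circles.

Otherwise, after exchanging $z$ and $w$ if necessary, $abwz$ is a non-degenerate convex quadrilateral. Let $o$ be the crossing of its diagonals $aw$ and $bz$. Then
\[
\|a-z\|+\|b-w\|<\|a-o\|+\|o-z\|+\|b-o\|+\|o-w\|=\|a-w\|+\|b-z\|.
\]
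This is also impossible, as both ends equal the sum of the radii.
\end{proof}

\subsection{Proof of Theorem~\ref{th_strong}}

A copy of $\M$ contains a copy of each subset of $\M$, so we may assume that $\M=\{x_1,x_2,\dots\}$, with the $x_n$ distinct. Call a colouring $X\to\N$ of a set $X\subset\R^2$ \emph{good} if every copy of $\M$ contained in $X$ has infinitely many points of every colour. We show by induction on the cardinality of $X$ that every $X\subset\R^2$ has a good colouring. For finite $X$ there is nothing to prove.

\medskip
\noindent\textbf{Countable $X$.} For distinct $a,b\in X$ and $n\in\N$, put
\[
T_n(a,b)=\{z\in X:\ \|z-a\|=\|x_n-x_1\|,\ \ \|z-b\|=\|x_n-x_2\|\}.
\]
Lemma~\ref{lem_circles} with centres $a,b$ shows that each $T_n(a,b)$ is finite. The same lemma with centres $x_1,x_2$ shows that, for fixed $a,b,z$, there are only finitely many $n$ with $z\in T_n(a,b)$.

List the triples $(a,b,i)$, with $a\ne b$ in $X$ and $i\in\N$, in a sequence in which each occurs infinitely often. We process them in order, colouring finitely many points at each step. When $(a,b,i)$ comes up, only finitely many points are coloured, so some $T_n(a,b)$ contains none of them. Give all points of this $T_n(a,b)$ colour $i$. Points that are never coloured get colour $1$.

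If $f\colon\M\to X$ preserves distances, then $f(x_n)\in T_n(f(x_1),f(x_2))$ for every $n$. Hence each occurrence of $(f(x_1),f(x_2),i)$ gives colour $i$ to a new point of $f(\M)$, and the colouring is good.

\medskip
\noindent\textbf{Uncountable $X$.} Let $D$ be the countable set of distances in $\M$. Call $A\subset\R^2$ \emph{saturated} if it contains every point whose distances to some two distinct points of $A$ both belong to $D$. A copy of $\M$ with two points in a saturated set lies entirely in that set. The smallest saturated set containing a given set $Y$ is obtained by adding the required points in countably many rounds. By Lemma~\ref{lem_circles}, each pair of points contributes only countably many new ones, so this set has cardinality at most $\max(|Y|,\aleph_0)$.

Write $X=\{y_\alpha:\alpha<\kappa\}$, where $\kappa=|X|$ is an initial ordinal, and let $A_\alpha$ be the smallest saturated set containing $\{y_\beta:\beta\le\alpha\}$. These sets form an increasing chain that covers $X$, and $|A_\alpha|<\kappa$. By induction, each $A_\alpha$ has a good colouring $\varphi_\alpha$. For $z\in X$, define
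\[
\varphi(z)=\varphi_\alpha(z),\quad\text{where $\alpha$ is least with $z\in A_\alpha$.}
\]
Given a copy $\M'\subset X$, take the least $\alpha$ for which $A_\alpha$ contains two points of $\M'$. Then $\M'\subset A_\alpha$, so $\M'$ has infinitely many points of every colour under $\varphi_\alpha$. At most one point of $\M'$ lies in $\bigcup_{\beta<\alpha}A_\beta$, since two such points would lie in a single $A_\beta$. On all other points of $\M'$, the colourings $\varphi$ and $\varphi_\alpha$ agree. Thus $\varphi$ is good. \qed

\section{Polygonal norms -- Proof of Theorem~\ref{th_polygon}}\label{sec3}

We keep the plan of~\cite{FGST}, which builds on~\cite{FKS}: find a monochromatic tail of $\G(q)$, and show that if it cannot be extended, then sliding it produces long monochromatic segments. There are two simplifications. We only look for copies of a special form, so arbitrary copies need not be analysed. We also record all the sliding in one Minkowski sum.

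\subsection{Notation and preliminaries}

Lengths are measured in $N$, and a \emph{side} is a closed side of the unit disc. For $r>0$ and a side $F$, an \emph{$(r,F)$-chain} is a sequence $z_0,z_1,\dots$ with
\[
z_i-z_{i+1}\in rq^iF\qquad\text{for all }i\ge0.
\]
We say \emph{$r$-chain} if the side does not matter. As $F$ is convex, $z_i-z_j\in r(q^i+\dots+q^{j-1})F$ for $i<j$. Since $F$ consists of unit vectors, every $1$-chain is a copy of $\G(q)$. We use two immediate observations.
\begin{itemize}
\item[(A)] If $u\in F$, then the segment from $z$ to $z-\frac{r}{1-q}u$ contains an $(r,F)$-chain starting at $z$, namely $z_i=z-r\frac{1-q^i}{1-q}u$. In particular, every segment of length at least $r/(1-q)$ contains an $r$-chain.
\item[(B)] If a $(q,F)$-chain starts at $z$, then putting any point of $z+F$ in front of it gives a $(1,F)$-chain.
\end{itemize}

\begin{Lemma}\label{lem_scale}
Let $0<q<\lambda/(1+\lambda)$. If a red-blue colouring of the plane has a monochromatic $q$-chain, then it has a monochromatic $1$-chain.
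\end{Lemma}

\begin{proof}
Suppose that no $1$-chain is monochromatic. By (B), whenever a monochromatic $(q,F)$-chain starts at $z$, all of $z+F$ has the opposite colour. In particular, $X_0+F_0$ is monochromatic for some one-point set $X_0$ and some side $F_0$. Put $\varepsilon=q/(1-q)$, so that $\varepsilon<\lambda$.

Assume that $X_k+F_k$ is monochromatic, say red, where $F_k$ is a side. Write $F_k=v+[0,\ell]u$ with $\|u\|=1$ and $\ell\ge\lambda$. Let $F_{k+1}$ be a side containing $u$, and set
\[
I_k=v+[\varepsilon,\ell]u,\qquad X_{k+1}=X_k+I_k.
\]
For each $z\in X_{k+1}$, the segment from $z$ to $z-\varepsilon u$ lies in $X_k+F_k$. By (A), a red $(q,F_{k+1})$-chain starts at $z$, so $z+F_{k+1}$ is blue. Hence $X_{k+1}+F_{k+1}$ is blue.

By induction, $X_0+I_0+\dots+I_{k-1}+F_k$ is monochromatic for every $k$. Each $I_j$ has length at least $\lambda-\varepsilon>0$ and is parallel to one of finitely many sides, so infinitely many of the $I_j$ are parallel. Lengths of parallel segments add under Minkowski addition, so there are arbitrarily long monochromatic segments. By (A), there is a monochromatic $1$-chain, a contradiction.
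\end{proof}

\subsection{Proof of Theorem~\ref{th_polygon}}

Fix a red-blue colouring, a side $F$ and a point $z_0$, say red. For $i=0,1,\dots$, try to choose a red point $z_{i+1}$ on the segment $z_i-q^iF$. If this always succeeds, we obtain a red $1$-chain. Otherwise one of these segments is entirely blue, and by (A) it contains a blue $q^s$-chain for some $s\in\N$. Lemma~\ref{lem_scale}, applied to dilates of the colouring, then gives in turn a monochromatic $q^{s-1}$-chain, a monochromatic $q^{s-2}$-chain, and so on, and finally a monochromatic $1$-chain. In both cases we have found a monochromatic copy of $\G(q)$. \qed

\section{Concluding remarks, open problems}\label{sec4}

\noindent\textbf{Strictly convex norms.} The proof of Theorem~\ref{th_strong} works in any metric space in which two spheres with distinct centres have finite intersection, such as the hyperbolic plane. Normed spaces of dimension $n\ge3$ lack this property, and we do not settle the conjecture of~\cite{FGST} for strictly convex norms there. Like the earlier proof, ours uses the axiom of choice.

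\medskip
\noindent\textbf{Polygonal and mixed norms.} In Section~\ref{sec3}, the sides can be replaced by any finite non-empty family of non-degenerate segments on the unit circle such that each member is parallel to a vector lying in some member. Here $\lambda$ becomes the least length in the family. Indeed, (A) was only applied to segments parallel to members. Families of two segments give the result on mixed norms stated in~\cite[Section~4]{FGST}. It remains to decide exactly which planar norms satisfy $\chi(\R^2,N,\M)=2$ for all infinite $\M$.

\end{document}
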